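\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\sti}{\Pi^0_2\textsf{-}\mathsf{TI}^\star}
\newcommand{\stithree}{\Pi^0_3\textsf{-}\mathsf{TI}^\star}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\wwkl}{\mathsf{WWKL}_0}
\newcommand{\isig}{\mathsf{I\Sigma}^0}
\newcommand{\bsig}{\mathsf{B\Sigma}^0}
\newcommand{\reg}{\mathsf{REG}}
\newcommand{\pos}{\mathsf{POS}}
\newcommand{\wo}{\operatorname{WO}}
\newcommand{\dil}{\operatorname{Dil}}
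\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\title{Dilators inside the reverse mathematics zoo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a classical theorem strictly between $\rca$ and $\aca$ is a well-ordering principle. Over $\rca$, the regularity of Lebesgue measure for $G_\delta$-sets (with inclusion read on codes) is equivalent to the statement that $2^{2^\gamma}$ is well-founded whenever $2^\gamma$ is. It is also equivalent to the statement that a certain computable predilator is a dilator. Behind this lies a version of Girard's completeness theorem that does not need arithmetical comprehension: the relativization of any $\forall^1\exists^1\Pi^0_2$-sentence to the $\Delta^0_2$-sets, together with slow transfinite induction, is characterized by a predilator over~$\rca$. It follows that a faithful copy of the zoo can be found among the dilators that do not imply weak K\H{o}nig's lemma.
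\end{abstract}

\keywords{Reverse Mathematics, Dilator, Well-Ordering Principle, Regularity of Lebesgue Measure, Traceability}
\subjclass[2020]{03B30, 03D32, 03F15, 03F35}

\maketitle

\section{Introduction}

Given a linear order $\gamma$, let $2^\gamma$ be the lexicographic order on the formal sums
\begin{equation*}
2^{x_0}+\ldots+2^{x_{n-1}}\qquad\text{with}\qquad x_0>\ldots>x_{n-1}\text{ in }\gamma.
\end{equation*}
Write $\wo(\gamma)$ to express that $\gamma$ is a linear order without an infinite descending sequence. By a theorem of J.-Y.~Girard~\cite{girard87} and J.~Hirst~\cite{hirst}, the principle that $\wo(\gamma)$ always implies $\wo(2^\gamma)$ is equivalent to arithmetical comprehension over~$\rca$. If we demand this implication only for orders that are themselves powers of two, we arrive at
\begin{equation}\label{eq:E}\tag{$\mathsf E$}
\forall\gamma\,\big(\wo(2^\gamma)\to\wo(2^{2^\gamma})\big).
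\end{equation}
We will see that \eqref{eq:E} is a familiar theorem of measure theory in disguise.

The transformation $\gamma\mapsto 2^\gamma$ is the standard example of a dilator~\cite{girard81}, i.\,e., of a functor on linear orders that has finite supports and preserves well-foundedness. Without the last condition one speaks of a predilator. Let $\dil(D)$ assert that the predilator $D$ is a dilator. Girard's completeness theorem says that each $\Pi^1_2$-sentence is equivalent to one of the form $\dil(D)$ over~$\aca$ (see the proof by D.~Normann in \cite[Annex~8.E]{girard2}). Many strong set existence principles are known to correspond to natural dilators (see, e.\,g.,~\cite{marcone-montalban}).

Below $\aca$, the published results point in the opposite direction. A.~Freund~\cite{freund} has shown that a consequence of weak K\H{o}nig's lemma and Ramsey's theorem for pairs cannot be characterized by a computable dilator, unless it holds on a cone of $\omega$-models of~$\rca$. He observes that no proper $\Pi^1_2$-statement below $\aca$ seems to have such a characterization. Freund and P.~Uftring~\cite{freund-uftring} have proved that $\wkl$ is conservative over $\rca$ for well-ordering principles. The one positive case that they record is Uftring's characterization of $\Pi^0_2$-induction~\cite{uftring}, a statement that is true in every $\omega$-model. An ordinal analysis of dilators over $\rca$ has recently been given in~\cite{bcdf}. The present paper shows that dilators do capture a well-known member of the reverse mathematics zoo, and it explains why.

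The principle in question says that every $G_\delta$-subset of Cantor space contains an $F_\sigma$-set of the same measure. Clopen sets are coded by numbers and have rational measure~$\mu$. A closed set $F$ is given by a decreasing sequence of clopen sets~$F[s]$. A $G_\delta$-set $Q=\bigcap_n\bigcup_sU_n[s]$ is given by clopen sets $U_n[s]$ that increase with $s$ and decrease with~$n$. Over $\rca$, the measures of $F$ and $Q$ need not exist as real numbers, but they can be compared with rationals. We put
\begin{align*}
\mu(F)\geq q\quad&:\Leftrightarrow\quad\forall s\,\mu(F[s])\geq q,\\
\mu(Q)>q\quad&:\Leftrightarrow\quad\exists q'>q\,\forall n\,\exists s\,\mu(U_n[s])\geq q',\\
F\sqsubseteq Q\quad&:\Leftrightarrow\quad\forall n\,\exists s\,F[s]\subseteq U_n[s].
\end{align*}

\begin{definition}\label{def:reg}
The principle $\reg$ asserts that any $G_\delta$-set $Q$ admits an increasing sequence of closed sets $F_k\sqsubseteq Q$ such that $\mu(Q)>q$ entails $\mu(F_k)\geq q$ for some~$k$. The principle $\pos$ asserts that any $G_\delta$-set $Q$ with $\mu(Q)>0$ admits a closed set $F\sqsubseteq Q$ and a rational $\delta>0$ with $\mu(F)\geq\delta$. We obtain $\reg^{\mathrm{pt}}$ and $\pos^{\mathrm{pt}}$ when $\sqsubseteq$ is replaced by pointwise inclusion.
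\end{definition}

The pointwise versions are the principles $G_\delta$-$\mathsf{REG}$ and $\mathsf{POS}$ of N.~Dobrinen and S.~Simpson~\cite{dobrinen-simpson}. They are unprovable in $\wkl$ and do not imply~$\aca$, the latter by work of P.~Cholak, N.~Greenberg and J.~Miller~\cite{cgm}. The relation $\sqsubseteq$ implies pointwise inclusion, and the converse holds in~$\wkl$. Over $\rca$ we use~$\sqsubseteq$, because a closed set of positive measure can be empty in the absence of weak weak K\H{o}nig's lemma ($\wwkl$; see~\cite{yu-simpson} and the discussion in~\cite{kms}).

Two further notions are needed to state our results. The first is due to Freund~\cite{freund} in the case $n=2$.

\begin{definition}
(a) Slow transfinite $\Pi^0_n$-induction ($\Pi^0_n\textsf{-}\mathsf{TI}^\star$) says that $\wo(2^\gamma)$ entails $\Pi^0_n$-induction along $\gamma$, for every linear order~$\gamma$.

(b) For a model $\M$ of $\rca+\isig_2$, let $\M^\Delta$ have the same numbers as $\M$, and let its sets be those that are $\Delta^0_2$-definable over $\M$ with parameters. We write $\varphi^\Delta$ for the sentence which holds in $\M$ precisely when $\varphi$ holds in~$\M^\Delta$.
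\end{definition}

Our first main result is proved in Section~\ref{sect:measure}.

\begin{theorem}\label{thm:main}
There is a computable dilator $D$ such that the following are equivalent over $\rca$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the regularity principle $\reg$,
\item the principle $\pos$,
\item the well-ordering principle \eqref{eq:E},
\item slow transfinite $\Pi^0_3$-induction,
\item the conjunction of $\sti$ and $(\aca)^\Delta$,
\item the statement $\dil(D)$.
\end{enumerate}
Over $\wwkl$, they are also equivalent to each of $\reg^{\mathrm{pt}}$ and $\pos^{\mathrm{pt}}$.
\end{theorem}

Thus the regularity of measure is as strong as arithmetical comprehension in the sense of proof theory, although it does not even yield weak K\H{o}nig's lemma (see Theorem~\ref{thm:embedding} below).

\begin{corollary}
The theories $\rca+\reg$ and $\wwkl+\reg^{\mathrm{pt}}$ have the same $\Pi^1_1$-consequences as $\aca$. In particular, their first-order part is Peano arithmetic.
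\end{corollary}
\begin{proof}
Both theories are contained in $\aca$, which proves~\eqref{eq:E}. If $\M$ is a model of either theory, then $\M^\Delta$ satisfies $\aca$. Any $\Pi^1_1$-sentence that holds in $\M^\Delta$ holds in~$\M$.
\end{proof}

The equivalence between (v) and (vi) is an instance of our second main result, which is proved in Section~\ref{sect:complete}. A sentence is called $\forall^1\exists^1\Pi^0_2$ if it has the form $\forall X\exists Y\,\theta(X,Y)$ with $\theta\in\Pi^0_2$. This covers arithmetical comprehension, weak K\H{o}nig's lemma, Ramsey's theorem for pairs and many other principles from the zoo, as well as all statements~$\dil(D)$ with computable~$D$.

\begin{theorem}\label{thm:complete}
Each $\forall^1\exists^1\Pi^0_2$-sentence $\varphi$ gives rise to a computable predilator $D_\varphi$ with
\begin{equation*}
\rca\vdash\dil(D_\varphi)\leftrightarrow\big(\sti\land\varphi^\Delta\big).
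\end{equation*}
\end{theorem}

Over $\aca$, the principle $\sti$ is provable, $\varphi^\Delta$ coincides with $\varphi$, and each $\Pi^1_2$-sentence has the required form. So we recover Girard's theorem, and we learn that its counterpart over $\rca$ lives one Turing jump higher up. As in~\cite{freund}, we write $\mathsf T\vDash_\omega\varphi$ if there is a set $Z$ such that $\varphi$ holds in all $\omega$-models of $\mathsf T$ that contain~$Z$. The conjunct $\sti$ cannot be avoided: by \cite[Theorem~1.5]{freund}, any dilator $D$ with $\rca\nvDash_\omega\dil(D)$ satisfies $\rca\vDash_\omega\dil(D)\to\sti$.

The cohesive principle $\mathsf{COH}$ is not equivalent to any statement $\dil(D)$, for reasons of quantifier complexity (see \cite[Section~1]{freund}). Slow induction removes this obstacle.

\begin{corollary}
There is a computable dilator $D$ such that $\dil(D)$ is equivalent to $\sti\land\mathsf{COH}$ over $\rca$.
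\end{corollary}
\begin{proof}
Let $\varphi$ be weak K\H{o}nig's lemma. Building on~\cite{jockusch-stephan}, D.~Belanger~\cite{belanger} has shown that $\varphi^\Delta$ is equivalent to $\mathsf{COH}$ over $\rca+\bsig_2$. The latter theory is available by Theorem~\ref{thm:cited}(b).
\end{proof}

Finally, the map $\varphi\mapsto D_\varphi$ preserves and reflects implications. Recall that $\mathsf{DNR}$ says that each set $Z$ admits a function that is diagonally non-computable in~$Z$. It is a consequence of $\wwkl$.

\begin{theorem}\label{thm:embedding}
The following holds for all $\forall^1\exists^1\Pi^0_2$-sentences $\varphi$ and $\psi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\rca\vDash_\omega\dil(D_\varphi)\to\dil(D_\psi)$ precisely if $\rca\vDash_\omega\varphi\to\psi$.
\item The implication $\dil(D_\varphi)\to\dil(D_\psi)$ is provable in $\rca$ precisely if $\varphi\to\psi$ is provable in $\rca+\text{``$\emptyset'$ exists''}$.
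\item If $\varphi$ is true, then $D_\varphi$ is a dilator with
\begin{equation*}
\wkl\nvDash_\omega\dil(D_\varphi)\qquad\text{and}\qquad\rca\nvDash_\omega\dil(D_\varphi)\to\mathsf{DNR}.
\end{equation*}
\end{enumerate}
\end{theorem}

Well orders and measure are connected through traces, i.\,e., through enumerations of a bounded number of candidates for each value of a function. The link between measure and traces is known. It goes back to T.~Bartoszy\'nski~\cite{bartoszynski} in set theory and to S.~Terwijn and D.~Zambella~\cite{terwijn-zambella} in computability theory. For the regularity of measure, it emerges from work of B.~Kjos-Hanssen~\cite{kjos-hanssen}, of Kjos-Hanssen, Miller and R.~Solomon~\cite{kms}, and of Simpson~\cite{simpson-superhigh}. Section~\ref{sect:measure} adapts their arguments to our base theory. What we add is the link between traces and descending sequences in $2^\gamma$ (Section~\ref{sect:sti}), and the completeness theorem that results from it. We do not claim that all dilators below $\aca$ are covered by Theorem~\ref{thm:complete}. This issue is among the questions at the end of the paper.

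\section{Preliminaries}\label{sect:prelim}

In this section we fix notation, state the results that we import, and prove two lemmas about $\Delta^0_2$-definable orders. General references are \cite{simpson} and~\cite{hajek-pudlak}. We often argue in an arbitrary model, which suffices by completeness.

Finite sequences over a linear order are compared lexicographically: the first position at which they differ decides, and a proper initial segment is smaller. In the Kleene-Brouwer order, a proper initial segment is larger instead. We write $|\sigma|$ for the length of $\sigma$, and $\sigma[n]$ for the initial segment of length $n$ of a sequence, function or set. A tree over $\beta$ is a set of finite sequences over $\beta$ that is closed under initial segments. \emph{Trees carry the lexicographic order unless we say otherwise.} Thus $2^\gamma$ is the tree of strictly descending sequences over~$\gamma$. The product $\beta\cdot\gamma$ consists of the expressions $\beta\cdot x+r$ with $x\in\gamma$ and $r\in\beta$, where $x$ takes precedence.

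The following facts are provable in $\rca$ and will be used without comment. Sums and products of well orders are well orders. A weakly descending sequence in a well order is eventually constant. Each linear order embeds into~$\mathbb Q$. Conversely, $\mathbb Q$ embeds into the tree $\{0,1\}^{<\omega}$, even into the sequences that end in~$1$ (read them as dyadic rationals).

A predilator is a functor $D$ on linear orders and embeddings, together with natural maps that assign a finite support in $\alpha$ to each element of~$D(\alpha)$. Two conditions are imposed. First, a pointwise inequality $f\leq g$ entails $D(f)\leq D(g)$. Secondly, an element lies in the range of $D(f)$ whenever its support is contained in the range of~$f$. For the coding of predilators by sets we refer to \cite[Section~2]{freund}. As explained there, a $\Delta^0_1$-definable predilator can be identified with its code, provably in~$\rca$.

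Consider a model $\M\vDash\rca+\isig_2$. For $n\geq1$, the $\Sigma^0_n$-definable relations over $\M^\Delta$ are the $\Sigma^0_{n+1}$-definable relations over~$\M$. Hence $\M^\Delta$ satisfies $\rca$, and it satisfies $\aca$ precisely when each $\Sigma^0_2$-definable set over $\M$ is $\Delta^0_2$-definable. By the limit lemma, the functions of $\M^\Delta$ are the pointwise limits $f=\lim_sf_s$ of sequences from~$\M$. One obtains $\varphi^\Delta$ by letting the set quantifiers in $\varphi$ range over such limits. The modulus of the sequence $(f_s)$ is the function $K\in\M^\Delta$ that maps $n$ to the least stage from which $f_s(n)$ is constant. Due to $\bsig_2$, all initial segments $f[n]$ and $K[n]$ are coded finite sequences.

For a linear order $L=(\mathbb N,<_L)$, let $D_L(\alpha)$ be the tree of all sequences over $\alpha$ that constitute an embedding of some $(\{0,\ldots,n-1\},<_L)$ into~$\alpha$. Up to notation, this is the predilator from \cite[Definition~3.1]{freund}.

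\begin{theorem}\label{thm:cited}
The following are provable in $\rca$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite{girard87,hirst})} Arithmetical comprehension is equivalent to the statement that $\wo(\gamma)$ implies $\wo(2^\gamma)$ for all~$\gamma$.
\item \textup{(\cite[Lemma~4.1]{freund})} The principle $\sti$ implies $\isig_2$. Given $\isig_2$, it is equivalent to the statement that no linear order $\gamma$ with $\wo(2^\gamma)$ admits a descending $\Delta^0_2$-sequence.
\item \textup{(\cite[Corollary~3.10]{freund})} If $D_L$ is a dilator for some~$L$, then $\sti$ holds.
\end{enumerate}
\end{theorem}

Our first lemma records the usual way in which a descending sequence in a tree converges to a path.

\begin{lemma}\label{lem:path}
Assume $\M\vDash\rca+\isig_2$, and let $T\in\M$ be a tree over a well order $\beta$ of~$\M$. If $T$ is not a well order in $\M$, then it has a path in~$\M^\Delta$. In particular, $\M^\Delta\vDash\wo(\gamma)$ implies $\M\vDash\wo(2^\gamma)$ for any $\gamma\in\M$.
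\end{lemma}
\begin{proof}
Consider $\sigma_0>\sigma_1>\ldots$ in~$T$. By $\Sigma^0_2$-induction on $n$, we show that some sequence $\tau$ of length $n$ is an initial segment of all $\sigma_j$ with large~$j$. Assume this holds for $j\geq j_0$. As $\tau$ is smaller than its proper extensions, none of these $\sigma_j$ can be equal to~$\tau$. The entries $\sigma_j(n)$ with $j\geq j_0$ are thus defined and weakly descending. They are eventually constant, which completes the induction step. The limit of the $\sigma_j$ is the desired path. For the last claim, note that a path of $2^\gamma$ is a descending sequence in~$\gamma$.
\end{proof}

The second lemma allows us to replace the orders of $\M^\Delta$ by orders of~$\M$. Its proof is a standard type of finite injury argument.

\begin{lemma}\label{lem:padding}
Assume $\M\vDash\rca+\isig_2$. For each linear order $L\in\M^\Delta$ there is a linear order $\gamma\in\M$ such that $\M^\Delta$ contains embeddings $L\to\gamma$ and $\gamma\to\omega\cdot(1+L)$.
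\end{lemma}
\begin{proof}
A finite $L$ lies in $\M$, so we may assume that $L$ has underlying set~$\mathbb N$. Let $p(n)$ be the number of $i<n$ with $i<_Ln$. This function determines~$L$. Write it as $\lim_sp_s$ with $p_s(n)\leq n$.

We build $\gamma$ in stages. At stage $s$, the number $s$ is inserted into the order and receives an index. It is called alive until it is cancelled. At any time, the live numbers will have indices $0,\ldots,m-1$ for some~$m$, in the order of their insertion. At the beginning of a stage $s>0$, we look for the least of these indices $n$ with $p_s(n)\neq p_{s-1}(n)$. If it exists, we cancel all live numbers with index at least~$n$. Suppose that $m$ live numbers remain. Then $s$ receives the index~$m$. We insert it above precisely $p_s(m)$ live numbers and, subject to this, as high as possible. So $s$ is placed immediately below a live number or at the very top.

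Once $p_s[n+1]$ has settled, no number with index at most $n$ is cancelled. Hence there is a unique number $e(n)\geq n$ that has index $n$ and is never cancelled. The function $e$ lies in~$\M^\Delta$. It embeds $L$ into $\gamma$, since precisely $p(n)$ of the numbers $e(i)$ with $i<n$ lie below~$e(n)$.

Now consider any $x\in\gamma$. At the end of stage $e(x)$, the number $x$ has been inserted and the live numbers are $e(0),\ldots,e(x)$. Let $y$ be the $\gamma$-largest among them with $y\leq_\gamma x$, or $y=-\infty$ if there is none. At this point, the interval $(y,x]$ of $\gamma$ contains no live number. As $y$ is never cancelled, an induction over the stages shows that no later number is inserted into this interval. So $(y,x]$ is finite, and $y$ is the largest element $y\leq_\gamma x$ in $\{-\infty\}\cup\operatorname{rng}(e)$. Identify the latter set with $1+L$. Then $x\mapsto\omega\cdot y+|(y,x]|$ is an embedding, and it lies in~$\M^\Delta$.
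\end{proof}

\section{Slow induction and traces}\label{sect:sti}

In this section, we give two reformulations of $\sti$. We then prove that statements (iii), (iv) and~(v) of Theorem~\ref{thm:main} are equivalent.

\begin{definition}
A trace with bound $b$ is a family of finite sets $V_{n,s}$ that increase with $s$ and satisfy $|V_{n,s}|\leq b(n)$. We write $V_n=\bigcup_sV_{n,s}$. We speak of a trace for $f$ if $f(n)\in V_n$ holds for all~$n$.
\end{definition}

The order $\gamma$ in the next proof comes from the proof of \cite[Proposition~1.4]{freund}, for which Freund credits ideas of F.~Pakhomov and J.~Aguilera. Here we extract quantitative information from a descending sequence in~$2^\gamma$.

\begin{theorem}\label{thm:trace}
The following are equivalent for any $\M\vDash\rca+\isig_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\M\vDash\sti$.
\item For each function of $\M^\Delta$ there is a trace in $\M$ with bound $4^n$.
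\item If $\alpha\in\M$ is a linear order and $\M^\Delta$ contains an embedding $\mathbb Q\to\alpha$, then $\M$ contains a descending sequence in~$\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{From (i) to (ii).} Consider $f=\lim_sf_s$ with modulus~$K$. Let $\gamma$ be the Kleene-Brouwer order on the non-empty sequences $x$ such that all $n<|x|$ satisfy
\begin{enumerate}[label=(\arabic*)]
\item $x(n)=0$ or $f_{x(n)-1}(n)\neq f_{x(n)}(n)$,
\item $f_s(n)=f_{x(n)}(n)$ whenever $x(n)\leq s<|x|$.
\end{enumerate}
The sequences $K[1]>K[2]>\ldots$ belong to $\gamma$ and will be called correct. By~(1), each $x\in\gamma$ has $x(n)\leq K(n)$ for all $n<|x|$. So if $x$ is incorrect and first deviates from $K$ at position~$i$, we have $x(i)<K(i)$. It follows that $x$ lies below all correct sequences. Also, (2) forces $|x|\leq K(i)$. Any $y<x$ deviates from $K$ at a position $i'\leq i$, so that the length and the entries of $y$ are bounded in terms of $K$ and~$i$. Hence an incorrect element has only finitely many predecessors.

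By (i), the model $\M$ contains a sequence $\sigma_0>\sigma_1>\ldots$ in~$2^\gamma$. Fix~$n$. For a set $P\subseteq\{1,\ldots,n\}$ with $k$ elements, say that $2^{x_0}+2^{x_1}+\ldots$ has type $P$ if it has more than $k$ summands, the lengths $|x_0|<\ldots<|x_{k-1}|$ enumerate~$P$, and we have $|x_k|>n$. For each~$P$, we search for the first $\sigma_j$ of type~$P$. If we find it, we enumerate $f_{x_k(n)}(n)$ into $V_n$, where $x_k$ is taken from~$\sigma_j$. This defines a trace with bound~$2^n$.

To see $f(n)\in V_n$, note that $K[1],\ldots,K[n]$ are the $n$ largest elements of~$\gamma$. Write $\sigma_j=\sigma_j'+\tau_j$, where $\sigma'_j$ collects the summands with these exponents. The $\sigma'_j$ are weakly descending in a finite set, so they are constant from some $j_0$ on. From there, the $\tau_j$ are strictly descending. Thus $\tau_{j_0}$ is non-empty and has a correct leading exponent, as it would otherwise have only finitely many predecessors. We see that $\sigma_{j_0}$ has some type~$P$, and that its exponents $y_0,\ldots,y_k$ for $k=|P|$ are correct. Let $\sigma_j\geq\sigma_{j_0}$ be the first term of type~$P$, with exponents $x_0,x_1,\ldots$\,. If $i\leq k$ and the two terms agree below position~$i$, we get $x_i\geq y_i$, so that $x_i$ is correct. For $i<k$ this yields $x_i=y_i$, since the lengths coincide. By induction, $x_k$ is correct. So the value enumerated for $P$ is $f_{K(n)}(n)=f(n)$.

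\emph{From (ii) to (iii).} Let $S$ be the Kleene-Brouwer order on the finite sequences $a$ with $a(i)\leq4^{i+2}$ for $i<|a|$. Let $S_n$ be the finite set of those with $|a|\leq n$. By assumption, $\M^\Delta$ contains an embedding $e:S\to\alpha$. Write the function $f(n)=e\restriction S_n$ as $\lim_sf_s$. Apply (ii) to the modulus of this approximation, to get a trace~$V$. Then
\begin{equation*}
f^*_s(n):=f_{\max V_{n,s}}(n)\qquad(\text{with }\max\emptyset=0)
\end{equation*}
converges to $f(n)$ and changes at most $4^n$ times. By $\bsig_2$ and unbounded search, we find stages $t_0<t_1<\ldots$ such that $e_s:=f^*_{t_s}(s)$ is an embedding $S_s\to\alpha$ with $e_s\restriction S_n=f^*_{t_s}(n)$ for all $n\leq s$. Put
\begin{equation*}
c_n(s)=\big|\{t\,|\,n\leq t<s\text{ and }e_{t+1}\restriction S_n\neq e_t\restriction S_n\}\big|\leq4^n.
\end{equation*}
Let $a_s\in S_s$ be the sequence of length $s$ with $a_s(i)=4^{i+2}-c_{i+2}(s)$. Choose $s_0\geq1$ such that $e_s\restriction S_1$ is constant for $s\geq s_0$. We claim that each $s\geq s_0$ satisfies $e_{s+1}(a_{s+1})<e_s(a_s)$, which gives the desired descending sequence.

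If $e_{s+1}$ extends $e_s$, no counter changes. Then $a_{s+1}$ properly extends $a_s$, and we get $e_{s+1}(a_{s+1})<e_{s+1}(a_s)=e_s(a_s)$. Otherwise, let $n\leq s$ be minimal with $e_{s+1}\restriction S_n\neq e_s\restriction S_n$, and note $n\geq2$. The sequences $a_{s+1}$ and $a_s$ first differ at position $n-2$, where $a_{s+1}$ has the smaller entry. For $d=a_{s+1}[n-1]$ we obtain $a_{s+1}<d<a_s$. Since $e_s$ and $e_{s+1}$ agree on $d\in S_{n-1}$, this yields
\begin{equation*}
e_{s+1}(a_{s+1})<e_{s+1}(d)=e_s(d)<e_s(a_s).
\end{equation*}

\emph{From (iii) to (i).} Suppose that $\M^\Delta$ contains a sequence $x_0>x_1>\ldots$ in $\gamma\in\M$. Then $\sigma\mapsto\sum_{\sigma(i)=1}2^{x_i}$ embeds the binary sequences that end in $1$ into~$2^\gamma$. By~(iii), the order $2^\gamma$ is ill-founded in~$\M$. We conclude by Theorem~\ref{thm:cited}(b).
\end{proof}

If $\M$ satisfies $\rca+\sti$, then Theorem~\ref{thm:cited}(b) and Lemma~\ref{lem:path} show that any linear order $\gamma\in\M$ validates
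\begin{equation}\label{eq:star}\tag{$\star$}
\M\vDash\wo(2^\gamma)\quad\Leftrightarrow\quad\M^\Delta\vDash\wo(\gamma).
\end{equation}
So each well-ordering principle has a slow version, which expresses its relativization to the $\Delta^0_2$-sets.

\begin{proposition}\label{prop:slow}
Assume $\M\vDash\rca+\sti$. For any predilator $E\in\M$, we have
\begin{equation*}
\M\vDash\forall\gamma\,\big(\wo(2^\gamma)\to\wo(2^{E(\gamma)})\big)\quad\Leftrightarrow\quad\M^\Delta\vDash\dil(E).
\end{equation*}
\end{proposition}
\begin{proof}
By \eqref{eq:star}, the left side says that $\M^\Delta\vDash\wo(\gamma)\to\wo(E(\gamma))$ holds for all $\gamma\in\M$. This follows from the right side. Conversely, let $L$ be a well order of $\M^\Delta$, and take $\gamma\in\M$ as in Lemma~\ref{lem:padding}. In $\M^\Delta$, the order $\gamma$ is well-founded, as it embeds into $\omega\cdot(1+L)$. Hence so is $E(\gamma)$, and the same follows for $E(L)$, which embeds into~$E(\gamma)$.
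\end{proof}

To apply this to \eqref{eq:E}, we need to derive slow induction first. The following argument refines the connection between exponentiation and $\Pi^0_2$-induction that was found by Uftring~\cite{uftring}. The point is that mind changes can be counted in an order with finite initial segments.

\begin{proposition}[$\rca$]\label{prop:E-sti}
The principle \eqref{eq:E} implies $\sti$.
\end{proposition}
\begin{proof}
Assume that we have $\wo(2^\gamma)$ while $\Pi^0_2$-induction along $\gamma$ fails. Then there is a $\Pi^0_1$-formula $\pi$ such that $\{x\in\gamma\,|\,\exists n\,\pi(x,n)\}$ is non-empty and has no least element. View each number $p$ as a pair $\langle x_p,n_p\rangle$. Call $p$ alive at stage $s$ if $x_p\in\gamma$ and $\pi(x_p,n_p)$ has no counterexample below~$s$. Call it permanent if it is alive at all stages. Let $c(p,s)$ be the least $q<s$ that is alive at $s$ and has $x_q<_\gamma x_p$. If there is none, set $c(p,s)=*$. Define
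\begin{equation*}
\rho=\{(p,t)\,|\,t=0,\text{ or $p$ is alive at $t>0$ and }c(p,t)\neq c(p,t-1)\}.
\end{equation*}
We order $\rho$ by putting $(p,t)<(p',t')$ if we have $p<p'$, or if $p=p'$ and $t>t'$.

Let us show that $\rho$ has only finitely many elements $(p,t)$ with $p\leq P$, for any~$P$. The permanent $p\leq P$ form a finite set, by bounded $\Pi^0_1$-comprehension. So there is a permanent $q$ with $x_q<_\gamma x_p$ for all of them. By $\isig_1$, we find a stage $t_0>q$ at which all live numbers up to $\max(P,q)$ are permanent. If $p\leq P$ is alive at $t\geq t_0$, then $c(p,t)$ is the least permanent $q'$ with $x_{q'}<_\gamma x_p$. Hence $(p,t)\notin\rho$ holds for $p\leq P$ and $t>t_0$, as needed.

It follows that each element of $2^\rho$ has finitely many predecessors. So $2^\rho$ is a well order, and so is $2^{\rho+\gamma}\cong2^\rho\cdot2^\gamma$. By \eqref{eq:E} we get $\wo(2^{2^{\rho+\gamma}})$. The map $\rho\cdot x+r\mapsto2^x+2^r$ embeds $\rho\cdot\gamma$ into $2^{\rho+\gamma}$. Thus $2^{\rho\cdot\gamma}$ is a well order.

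Now fix a permanent $p_0$. At stage $s$, form the chain $p_0,\ldots,p_k$ with $p_{i+1}=c(p_i,s)$ and $c(p_k,s)=*$. It is finite because $p_1,p_2,\ldots$ are distinct numbers below~$s$. Let $r_i=(p_i,t_i)$ for the largest $t_i\leq s$ with $(p_i,t_i)\in\rho$, and put
\begin{equation*}
\sigma_s=2^{\rho\cdot x_{p_0}+r_0}+\ldots+2^{\rho\cdot x_{p_k}+r_k}\in2^{\rho\cdot\gamma}.
\end{equation*}
If $c(p_i,s+1)=c(p_i,s)$ holds for all $i\leq k$, we have $\sigma_{s+1}=\sigma_s$. Otherwise, consider the least $i$ for which it fails. The new chain starts with $p_0,\ldots,p_i$, so that $p_i$ is alive at stage $s+1$. Hence $r_i$ drops to $(p_i,s+1)$ while the earlier $r_j$ remain unchanged, and we get $\sigma_{s+1}<\sigma_s$.

As $2^{\rho\cdot\gamma}$ is a well order, the first case applies at all large stages. So the chain stabilizes, and its last element $p_k$ is permanent. But then $c(p_k,s)\neq*$ holds for large~$s$, a contradiction.
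\end{proof}

\begin{corollary}\label{cor:E}
Over $\rca$, the principles \eqref{eq:E} and $\stithree$ are both equivalent to the conjunction of $\sti$ and $(\aca)^\Delta$.
\end{corollary}
\begin{proof}
For \eqref{eq:E}, combine Proposition~\ref{prop:E-sti}, Proposition~\ref{prop:slow} with $E(\gamma)=2^\gamma$, and Theorem~\ref{thm:cited}(a) in~$\M^\Delta$.

Next, assume that $\M$ satisfies the conjunction and $\wo(2^\gamma)$. By \eqref{eq:star}, the order $\gamma$ is well-founded in $\M^\Delta\vDash\aca$. This yields induction along $\gamma$ for all arithmetical formulas, and in particular $\M\vDash\stithree$.

Finally, assume $\M\vDash\stithree$. In view of $2^\omega\cong\omega$, we get $\M\vDash\isig_3$ and thus $\M^\Delta\vDash\rca+\isig_2$. If $\M$ satisfies $\wo(2^\gamma)$, then $\M^\Delta$ satisfies $\Pi^0_2$-induction along~$\gamma$. So $\gamma$ has no descending sequence $(x_n)$ in $(\M^\Delta)^\Delta$, as the $\Pi^0_2$-property $\forall n\,(x<x_n)$ of $x\in\gamma$ would be progressive. Two applications of Lemma~\ref{lem:path} give $\M^\Delta\vDash\wo(2^\gamma)$ and then $\M\vDash\wo(2^{2^\gamma})$. Thus \eqref{eq:E} holds in~$\M$.
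\end{proof}

\section{A completeness result for dilators}\label{sect:complete}

We now prove Theorems~\ref{thm:complete} and~\ref{thm:embedding}. As in the classical completeness proof, our predilator searches for a counterexample together with an embedding of the associated tree. Over $\rca$, a descending sequence yields this data only in the limit. This is compensated by Theorem~\ref{thm:trace}(iii), which also accepts its input in the limit.

Fix a sentence $\varphi=\forall X\exists Y\,\theta(X,Y)$ with $\theta\in\Pi^0_2$. The normal form theorem provides trees $T_X$ over $\omega$ such that $\rca$ proves
\begin{equation*}
\exists Y\,\theta(X,Y)\quad\leftrightarrow\quad\text{$T_X$ has a path}.
\end{equation*}
A path codes $Y$ together with a Skolem function for~$\theta$. The relation $\tau\in T_X$ is primitive recursive in $\tau$ and $\xi=X[|\tau|]$, and we also write it as $\tau\in T_\xi$. By adding a dummy bit to each entry, we can arrange that it depends on the numbers $\lfloor\tau(i)/2\rfloor$ only. Then any path of $T_X$ yields an embedding of $\{0,1\}^{<\omega}$ into $T_X$, so that $\rca$ proves
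\begin{equation}\label{eq:Q}\tag{$\dagger$}
\text{$T_X$ has a path}\quad\to\quad\text{$\mathbb Q$ embeds into $T_X$}.
\end{equation}

Identify finite sequences with numbers via a bijection under which no length exceeds the code. Let $L_X$ be the linear order on $\mathbb N$ that lists the elements of $\mathbb N\backslash T_X$ in the usual order, followed by those of $T_X$ in the lexicographic order. Its restriction to $\{0,\ldots,n-1\}$ depends on $\xi=X[n]$ only and will be denoted by~$L_\xi$.

\begin{definition}
For a linear order $\alpha$, equip $\{0,1\}\times\alpha$ with the order in which the first component takes precedence. Let $D_\varphi(\alpha)$ be the tree of all sequences
\begin{equation*}
\big\langle(\xi(0),a(0)),\ldots,(\xi(n-1),a(n-1))\big\rangle
\end{equation*}
over this order such that $a$ is an embedding of $L_\xi$ into~$\alpha$. The support of such a sequence is the range of~$a$. An embedding $f:\alpha\to\beta$ acts by replacing $a$ with $f\circ a$.
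\end{definition}

Provably in $\rca$, this is a predilator. Indeed, monotonicity holds because entrywise inequalities between sequences of equal length imply lexicographic ones. The support condition holds because $a$ is an embedding whenever $f\circ a$ is.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Consider a model $\M\vDash\rca$. First assume that it satisfies $\sti$ and~$\varphi^\Delta$. Suppose that $\alpha$ is a well order of $\M$ while $D_\varphi(\alpha)$ is not. By Lemma~\ref{lem:path}, the tree $D_\varphi(\alpha)$ has a path in~$\M^\Delta$. This path consists of a set $X$ and an embedding $L_X\to\alpha$. As $\M^\Delta$ satisfies $\varphi$ and~\eqref{eq:Q}, it contains embeddings
\begin{equation*}
\mathbb Q\to T_X\to L_X\to\alpha.
\end{equation*}
This contradicts Theorem~\ref{thm:trace}(iii).

Conversely, assume $\M\vDash\dil(D_\varphi)$. For $L=L_\emptyset$, the order $D_L(\alpha)$ embeds into $D_\varphi(\alpha)$, as the suborder on which all $\xi(i)$ vanish. So $\M$ satisfies $\sti$ and $\isig_2$, by Theorem~\ref{thm:cited}.

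Given $X\in\M^\Delta$, it remains to find a path of $T_X$ in~$\M^\Delta$. Write $X=\lim_sX_s$ with modulus~$K$. Let $T^*\in\M$ be the tree over $\omega\times\omega$ (where the first component takes precedence) that consists of the sequences $\langle(\tau(n),w(n))\,|\,n<l\rangle$ such that
\begin{enumerate}[label=(\arabic*)]
\item $X_s(n)=X_{w(n)}(n)$ holds whenever $n<l$ and $w(n)\leq s<l$,
\item we have $\tau\in T_\xi$ for $\xi=\langle X_{w(n)}(n)\,|\,n<l\rangle$.
\end{enumerate}
On an infinite path of $T^*$, condition (1) ensures $X_{w(n)}(n)=X(n)$. So the first components of such a path form a path of~$T_X$.

The map $\tau\mapsto\langle(\tau(n),K(n))\,|\,n<|\tau|\rangle$ embeds $T_X$ into~$T^*$. For the linear order $\alpha=\omega+T^*$ of $\M$, we thus get an embedding $a:L_X\to\alpha$ in~$\M^\Delta$. In the same model, the map
\begin{equation*}
\sigma\mapsto\big\langle\big(X(i),\,2\cdot a(i)+\sigma(i)\big)\,\big|\,i<|\sigma|\big\rangle
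\end{equation*}
embeds $\{0,1\}^{<\omega}$ into $D_\varphi(2\cdot\alpha)$. By Theorem~\ref{thm:trace}(iii), the latter order is ill-founded in~$\M$. Since $D_\varphi$ is a dilator in $\M$, the same holds for $2\cdot\alpha$ and hence for~$T^*$. Now Lemma~\ref{lem:path} provides a path of $T^*$ in~$\M^\Delta$.
\end{proof}

To see that implications are reflected, we need a supply of models of slow induction with a prescribed collection of $\Delta^0_2$-sets. The following combines Friedberg's jump inversion with an effective form of localization forcing. A forcing construction for the special case of regularity was given in~\cite{cgm}. Recall that $g$ is diagonally non-computable in $Z$ if there is no $i$ with $g(i)=\Phi^Z_i(i)$.

\begin{lemma}[$\rca$]\label{lem:inversion}
Assume that $Z\leq_{\mathrm T}X$, that $X'$ exists, and that no $X$-computable function is diagonally non-computable in~$Z$. For any function $f$, there is a $G$ with the following properties:
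\begin{enumerate}[label=\textup{(\alph*)}]
\item the jump $(X\oplus G)'$ exists,
\item no $(X\oplus G)$-computable function is diagonally non-computable in $Z$,
\item $G$ computes a sequence with limit $f$ and a trace for $f$ with bound $2^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $G$ as an infinite sequence of pairs, by recursion relative to $X'$ and~$f$. Call a sequence of pairs $m$-admissible if it has no entry $(n,y)$ with $n<m$, and at most $2^{n-m}$ entries with first component $n$ for each $n\geq m$. At stage~$m$, we first append the pair $(m,f(m))$. Let $\sigma$ be the resulting finite sequence. We then append an $(m+1)$-admissible finite sequence~$\tau$, which is specified below. In view of
\begin{equation*}
1+\sum_{k=m}^{n-1}2^{n-k-1}=2^{n-m},
\end{equation*}
the entries that are appended from stage $m$ onwards form an $m$-admissible sequence. In particular, $G$ has at most $2^n$ entries with first component~$n$, and the last of them is $(n,f(n))$. This yields~(c).

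For $m=2e$, ask $X'$ whether some $(m+1)$-admissible $\tau$ makes $\Phi_e^{X\oplus\sigma\tau}(e)$ converge. If so, append the first such $\tau$. If not, append the empty sequence. In the latter case, $\Phi_e^{X\oplus G}(e)$ diverges, because the rest of $G$ is $(m+1)$-admissible. So the answers at the even stages determine $(X\oplus G)'$, as required for~(a).

For $m=2e+1$, define a partial $X$-computable function $h$ as follows. On input~$i$, search for an $(m+1)$-admissible $\tau_i$ such that $\Phi_e^{X\oplus\sigma\tau_i}(i)$ converges, and output the resulting value. By assumption, there is an $i$ such that either $h(i)$ is undefined or we have $h(i)=\Phi_i^Z(i)$. Find such an $i$ with the help of~$X'$. In the first case, append the empty sequence, so that $\Phi_e^{X\oplus G}(i)$ will diverge. In the second case, append~$\tau_i$, so that we will get $\Phi_e^{X\oplus G}(i)=\Phi_i^Z(i)$. This secures~(b).
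\end{proof}

\begin{proposition}\label{prop:inversion}
Consider a countable model $\N\vDash\rca$ that contains a set $Z$ and its jump. There is a model $\M\vDash\rca+\sti$ with $Z\in\M$ and $\M^\Delta=\N$, in which no function is diagonally non-computable in~$Z$.
\end{proposition}
\begin{proof}
List the functions of $\N$ as $f_0,f_1,\ldots$\,, and put $X_0=Z$. Given $X_k$, apply the lemma inside $\N$ to $X_k$ and~$f_k$, and set $X_{k+1}=X_k\oplus G$. Let $\M$ consist of the sets in $\N$ that are computable from some~$X_k$. It is a model of $\rca$ without a function that is diagonally non-computable in~$Z$.

A $\Sigma^0_2$-formula over $\M$ is equivalent to a $\Sigma^0_1$-formula with a parameter $X_k'\in\N$. This gives $\M\vDash\isig_2$ and $\M^\Delta\subseteq\N$. By part~(c) of the lemma, each $f_k$ lies in $\M^\Delta$ and has a trace in $\M$ with bound~$2^n$. We conclude by Theorem~\ref{thm:trace}.
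\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
If $\M$ satisfies $\dil(D_\varphi)\land\neg\dil(D_\psi)$, Theorem~\ref{thm:complete} shows that $\M^\Delta$ satisfies $\varphi\land\neg\psi$. The latter is a model of $\rca$ that contains $\emptyset'$ and all sets from~$\M$. Conversely, let $\N$ be a countable model of $\rca+\varphi+\neg\psi$ that contains $Z$ and~$Z'$. Then Proposition~\ref{prop:inversion} yields a model of $\dil(D_\varphi)\land\neg\dil(D_\psi)$ that has the same numbers and contains~$Z$. Parts (a) and (b) follow by the L\"owenheim-Skolem theorem, where we take $Z=\emptyset$ for~(b).

Now assume that $\varphi$ is true. Then so are $\sti$ and $\varphi^\Delta$, which makes $D_\varphi$ a dilator. The claim about $\wkl$ holds because we have $\wkl\nvDash_\omega\sti$, by \cite[Proposition~1.4]{freund}. For the last claim, take any set~$Z$. Apply Proposition~\ref{prop:inversion} to a countable $\omega$-model of $\rca+\varphi$ that contains~$Z'$.
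\end{proof}

\begin{remark}
We also obtain answers to parts of Questions~3.15 and~4.6 in~\cite{freund}. For $L\cong\mathbb Q$, the statement $\dil(D_L)$ is equivalent to $\sti$ over~$\rca$. Here one direction is Theorem~\ref{thm:cited}(c), and the other follows from Lemma~\ref{lem:path} and Theorem~\ref{thm:trace}(iii). Moreover, $\sti$ is $\Pi^1_1$-conservative over $\rca+\isig_2$. Indeed, if $Z$ witnesses the failure of a $\Pi^1_1$-sentence in a countable model $\M_0$ of the latter theory, we can apply Proposition~\ref{prop:inversion} to $\N=\M_0^\Delta$.
\end{remark}

\section{On the regularity of measure}\label{sect:measure}

In this section, we connect the principles from Definition~\ref{def:reg} with traces and complete the proof of Theorem~\ref{thm:main}. The use of independent sets in the next proof follows~\cite{kms,simpson-superhigh}. It matters that the approximation $(h_s)$ is not required to converge everywhere.

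\begin{lemma}[$\rca$]\label{lem:pos}
Assume $\pos$, or assume both $\wwkl$ and $\pos^{\mathrm{pt}}$. For any sequence of functions $h_s:\mathbb N\to\mathbb N$, there are a number $c$ and a trace $V$ with bound $c\cdot2^n$ such that $\lim_sh_s(n)\in V_n$ holds whenever this limit exists.
\end{lemma}
\begin{proof}
Assign pairwise disjoint blocks of coordinates to the pairs $(n,y)$, where the block for $(n,y)$ has size $n+2$. Let $C_{n,y}$ be the clopen set of points that vanish on this block. These sets are independent, with $\mu(C_{n,y})=2^{-n-2}$. The complement $A_s$ of $\bigcup_{n\leq s}C_{n,h_s(n)}$ has measure at least~$1/2$. So the clopen sets
\begin{equation*}
U_m[t]=\bigcup_{m\leq s\leq t}A_s
\end{equation*}
define a $G_\delta$-set $Q$ with $\mu(Q)>0$. Take a closed subset $F$ with $\mu(F)\geq\delta>0$, as provided by the assumption. Put
\begin{equation*}
V_{n,s}=\big\{y\leq s\,\big|\,\mu(F[s]\cap C_{n,y})\leq\delta\cdot2^{-y-2}\big\}.
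\end{equation*}

Suppose that $h_s(n)=y$ holds for all $s\geq m$, where $m\geq n$. Then $C_{n,y}$ is disjoint from all sets $U_m[t]$. If we have $F\sqsubseteq Q$, it follows that $F[s]\cap C_{n,y}$ is empty for large~$s$. If the inclusion holds pointwise, the closed set $F\cap C_{n,y}$ has no points, so that $\wwkl$ makes $\mu(F[s]\cap C_{n,y})$ arbitrarily small. In both cases we get $y\in V_n$.

To bound $k=|V_{n,s}|$, split $F[s]$ into the part that is covered by the sets $C_{n,y}$ with $y\in V_{n,s}$ and the rest. By independence and Bernoulli's inequality, we obtain
\begin{equation*}
\delta\leq\mu(F[s])\leq\frac\delta2+\big(1-2^{-n-2}\big)^k\leq\frac\delta2+\frac1{1+k\cdot2^{-n-2}}.
\end{equation*}
This yields $k\leq(8/\delta)\cdot2^n$.
\end{proof}

For related results on dominating functions, where $\bsig_2$ is assumed rather than derived, we refer to~\cite{hjs}.

\begin{proposition}\label{prop:pos}
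If $\M\vDash\rca$ satisfies the conclusion of Lemma~\ref{lem:pos}, then it satisfies $\sti$ and $(\aca)^\Delta$.
\end{proposition}
\begin{proof}
Consider a definable set $A=\{n\,|\,\exists y\,\pi(n,y)\}$ with $\pi\in\Pi^0_1$. Let $h_s(n)$ be the least $y<s$ such that $\pi(n,y)$ has no counterexample below~$s$, or $h_s(n)=s$ if there is none. For $n\in A$, the values $h_s(n)$ converge to the least witness, by~$\isig_1$. So we get a trace $V$ such that each $n\in A$ has a witness in~$V_n$.

For any $a$, the function $s\mapsto\sum_{n<a}|V_{n,s}|$ is bounded and weakly increasing, hence eventually constant. So there is a $b$ with $V_n\subseteq[0,b)$ for all $n<a$. Below~$a$, the set $A$ is thus defined by $\exists y<b\,\pi(n,y)$, which is equivalent to a $\Pi^0_1$-formula. It follows that $A\cap[0,a)$ is a coded finite set. We have established~$\isig_2$. Furthermore, we have
\begin{equation*}
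n\in A\quad\Leftrightarrow\quad\forall b\,\big(V_n\subseteq[0,b)\to\exists y<b\,\pi(n,y)\big).
\end{equation*}
The right side is $\Pi^0_2$, so that $A$ lies in~$\M^\Delta$. This shows $\M^\Delta\vDash\aca$.

Finally, each function $f\in\M^\Delta$ has a trace $V$ with a bound $c\cdot2^n$. For the finitely many $n$ with $2^n<c$, we replace $V_n$ by $\{f(n)\}$. The result has bound $4^n$, and Theorem~\ref{thm:trace} yields~$\sti$.
\end{proof}

For the converse, we perform the classical construction inside $\M^\Delta$ and use a trace to bring the result back into~$\M$. This is the covering argument of~\cite{bartoszynski}, followed by Martin's construction of a dominating function from a high set.

\begin{proposition}\label{prop:reg}
If $\M\vDash\rca$ satisfies $\sti$ and $(\aca)^\Delta$, then it satisfies~$\reg$.
\end{proposition}
\begin{proof}
Let $Q$ be given by clopen sets $U_n[s]$. We first work in $\M^\Delta\vDash\aca$, where the real number $r=\inf_n\sup_s\mu(U_n[s])$ exists. Choose $n_0<n_1<\ldots$ and numbers $s_j$ such that $B_j:=U_{n_j}[s_j]$ satisfies
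\begin{equation*}
r-8^{-j}\leq\mu(B_j)\leq\sup\nolimits_s\mu(U_{n_j}[s])\leq r+8^{-j}.
\end{equation*}
The union $B_j\cup B_{j+1}$ is contained in $U_{n_j}[s]$ for large~$s$. Hence we have
\begin{equation*}
\mu(B_j\backslash B_{j+1})=\mu(B_j\cup B_{j+1})-\mu(B_{j+1})\leq2\cdot8^{-j}.
\end{equation*}

By Theorem~\ref{thm:trace}, the function $j\mapsto B_j\backslash B_{j+1}$ has a trace $V\in\M$ with bound~$4^j$. Discarding unsuitable elements, we may assume that $V_j$ consists of clopen sets with measure at most $2\cdot8^{-j}$. Let $W_j[s]$ be the union of all sets from $V_{l,s}$ for $j\leq l\leq s$. We get
\begin{equation*}
\mu(W_j[s])\leq\sum_{l\geq j}4^l\cdot2\cdot8^{-l}=4\cdot2^{-j}.
\end{equation*}
View each number $p$ as a pair $\langle B,j\rangle$ with clopen~$B$, and define a closed set $E_p$ by $E_p[s]=B\backslash W_j[s]$. The family of these sets lies in~$\M$.

For $p=\langle B_j,j\rangle$, we have $\mu(E_p[s])\geq r-5\cdot2^{-j}$ for all~$s$. We also have $E_p\sqsubseteq Q$. Indeed, given~$n$, pick $l\geq\max(j,n)$. For large $s$, the set $W_j[s]$ covers $B_i\backslash B_{i+1}$ for all $i$ with $j\leq i<l$, which yields $E_p[s]\subseteq B_l\subseteq U_n[s]$. Since $\mu(Q)>q$ entails $r>q$, we have shown that $\mu(Q)>q$ implies $\mu(E_p)\geq q$ for some $p$ with $E_p\sqsubseteq Q$.

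It remains to collect these sets into a single sequence. The property $E_p\sqsubseteq Q$ is arithmetical, so its characteristic function lies in~$\M^\Delta$. Write it as $\lim_s\chi_s$. Define $g(n)$ as the least $s\geq n$ such that each $p\leq n$ satisfies
\begin{equation*}
E_p[s]\subseteq U_n[s]\qquad\text{or}\qquad\chi_t(p)=0\text{ for some $t$ with $n\leq t\leq s$}.
\end{equation*}
For each $p$, this condition holds for all large~$s$. So $g$ is a total function of $\M$, by~$\bsig_1$. Put
\begin{equation*}
F_k[s]=\bigcap_{n\leq s}U_n[\max(k,g(n))].
\end{equation*}
The closed sets $F_k$ increase with $k$ and satisfy $F_k\sqsubseteq Q$.

Given $p$ with $E_p\sqsubseteq Q$, choose $m\geq p$ such that $\chi_t(p)=1$ holds for all $t\geq m$. Then we have $E_p[g(n)]\subseteq U_n[g(n)]$ for $n\geq m$. Choose $k$ with $E_p[k]\subseteq U_m[k]$, which covers the indices $n<m$. Now each set $F_k[s]$ contains $E_p[t]$ for large~$t$. Therefore $\mu(E_p)\geq q$ implies $\mu(F_k)\geq q$, as required.
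\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (i) implies~(ii), which implies (v) by Lemma~\ref{lem:pos} and Proposition~\ref{prop:pos}. Proposition~\ref{prop:reg} leads from (v) back to~(i). Statements (iii), (iv) and (v) are equivalent by Corollary~\ref{cor:E}.

For (vi), let $\varphi$ be the $\forall^1\exists^1\Pi^0_2$-sentence
\begin{equation*}
\forall X\exists Y\forall n\,\big(n\in Y\leftrightarrow\exists m\,\langle m,n\rangle\in X\big),
\end{equation*}
which is equivalent to arithmetical comprehension over~$\rca$. By Theorem~\ref{thm:complete}, the statement $\dil(D_\varphi)$ is equivalent to~(v). As the latter is true, $D=D_\varphi$ is a dilator.

Finally, (i) implies $\reg^{\mathrm{pt}}$, which implies $\pos^{\mathrm{pt}}$. Over $\wwkl$, the latter implies~(v), again by Lemma~\ref{lem:pos} and Proposition~\ref{prop:pos}.
\end{proof}

The proof of Theorem~\ref{thm:trace} depends on the base $2$, which is responsible for the bound on the size of the trace. This suggests the first of our open questions. The second is motivated by Simpson's study of regularity at higher levels of the Borel hierarchy~\cite{simpson-regularity}.

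\begin{question}
(a) Is the principle $\forall\gamma\,(\wo(\omega^\gamma)\to\wo(\omega^{\omega^\gamma}))$ strictly weaker than~\eqref{eq:E}?
\begin{enumerate}[label=(\alph*)]\setcounter{enumi}{1}
\item Do the slow versions of the Veblen dilators (in the sense of Proposition~\ref{prop:slow}) characterize the regularity of measure for Borel sets of infinite rank?
\item For which dilators $D$ is $\dil(D)$ equivalent to a statement of the form $\sti\land\varphi^\Delta$?
\end{enumerate}
\end{question}

\end{document}
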